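\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}

\title[Covariance estimation by leaving one out]
{Covariance estimation with $2+\varepsilon$ moments\\ by leaving one out}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62H12; secondary 60B20}
\keywords{Sample covariance matrix, heavy tails, resolvent, leave-one-out}

\begin{document}

\begin{abstract}
Srivastava and Vershynin proved that $O(n)$ samples are enough to estimate the
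covariance matrix of a distribution in $\R^n$, provided that its marginals of
all dimensions obey a tail bound of order $2+\varepsilon$. We give a short,
self-contained proof of their theorem, with the same hypotheses and a smaller
constant. The original argument follows two barriers around the spectrum as the
samples are added one by one. We instead write each final barrier as an exact
sum of $N$ quadratic forms, and estimate each form by deleting one sample. The
proof needs a single lemma, and it also improves the dependence of the sample
size on the accuracy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The covariance estimation problem}

Let $X_1,\dots,X_N$ be independent random vectors in $\R^n$ with a common second
moment matrix $\Sigma=\E X_iX_i^T$. How large must $N$ be for
\[
\Sigma_N=\frac1N\sum_{i=1}^N X_iX_i^T
\]
to be close to $\Sigma$ in the operator norm $\|\cdot\|$? After a linear change
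of variables one may suppose that the vectors are \emph{isotropic}, meaning that
$\Sigma=I$. We do not assume that they are centered or identically distributed.

For vectors of length $O(\sqrt n)$, Rudelson \cite{R} showed that $O(n\log n)$
samples suffice. Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}
removed the logarithm for such vectors with sub-exponential marginals, and for
log-concave distributions. Srivastava and Vershynin then found that polynomial
tails are enough, if they are required of the marginals of every dimension. The
purpose of this paper is to give a simple proof of their result.

\begin{theorem}[{Srivastava--Vershynin \cite[Theorem 1.1]{SV}}]\label{main}
Let $X_1,\dots,X_N$ be independent isotropic random vectors in $\R^n$, and let
$C,\eta>0$. Suppose that for all $i$ and all orthogonal projections $P$,
\begin{equation}\label{SR}\tag{SR}
\P\{\|PX_i\|_2^2>t\}\le Ct^{-1-\eta}\qquad\text{whenever } t>C\rank(P).
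\end{equation}
If $\varepsilon\in(0,1)$ and $N\ge C_0\,\varepsilon^{-2-2/\eta}\,n$, then
\[
\E\|\Sigma_N-I\|\le\varepsilon .
\]
One can take $C_0=(120C)^{2+2/\eta}(1+2/\eta)^{1+2/\eta}$.
\end{theorem}

\begin{remark}
The constant in \cite{SV} is
$C_{\mathrm{main}}=512(48C)^{2+2/\eta}(6+6/\eta)^{1+4/\eta}$. From
$6+6/\eta\ge3(1+2/\eta)$ we get
$C_{\mathrm{main}}/C_0\ge 512\cdot\frac25\cdot(\frac65)^{1+2/\eta}>1$. Thus
Theorem~\ref{main} contains the original statement for all $C$ and $\eta$.
\end{remark}

\subsection{Rates of convergence}

We shall obtain Theorem~\ref{main} from an estimate with a free parameter.
Throughout the paper, $W$ is a Pareto random variable and $g$ is a fixed
function, given by
\[
\P\{W>t\}=t^{-1-\eta}\quad(t\ge1),\qquad\qquad
g(t)=t-\frac{t}{1+t}=\frac{t^2}{1+t}\quad(t\ge0).
\]
The function $g$ is increasing and convex, and $g(t)\le\min(t,t^2)\le t^p$ for
$1\le p\le2$.

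\begin{theorem}[General bound]\label{general}
Let $X_1,\dots,X_N$ be independent isotropic random vectors in $\R^n$ that
satisfy \eqref{SR}. Then for every $\theta\in(0,1/2]$,
\[
\E\|\Sigma_N-I\|\le\frac{60C}{\theta}\Bigl(\frac nN+\E g(\theta W)\Bigr).
\]
\end{theorem}

\begin{corollary}[Rates]\label{rates}
In the setting of Theorem~\ref{general}, let $\rho=n/N\le1/4$. Then
\[
\E\|\Sigma_N-I\|\le c_\eta C\cdot
\begin{cases}
\rho^{\eta/(1+\eta)},&\eta<1,\\
\sqrt{\rho\log(1/\rho)},&\eta=1,\\
\sqrt\rho,&\eta>1,
\end{cases}
\]
where $c_\eta$ depends only on $\eta$.
\end{corollary}

For comparison, Theorem~\ref{main} corresponds to the rate
$\rho^{\eta/(2+2\eta)}$. The exponent $1/2$, which we obtain for $\eta>1$, is
the one asked about in \cite[Section~1.6]{SV}.

\subsection{Earlier arguments}

The proof in \cite{SV} is a randomized form of the barrier method of Batson,
Spielman and Srivastava \cite{BSS}. Yaskov \cite{Y} streamlined its lower half,
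and obtained the rates of Corollary~\ref{rates} for the smallest eigenvalue.
Chafa\"{\i} and Tikhomirov \cite{CT} refined the method to reach the Bai--Yin
limits, and Webb and Lynch-Davies \cite{WL} refined it to get sharp bounds for
sub-Gaussian rows. All these proofs add the samples one at a time and estimate
how far a barrier has to move.

The smallest eigenvalue can also be treated by the small-ball and PAC-Bayesian
methods \cite{KM,O}. For two-sided bounds there is a different and considerably
longer route, due to Tikhomirov \cite{T} and developed in \cite{AZ,JMSW}. It
needs moment assumptions on one-dimensional marginals only. For identically
distributed samples, \cite{T} gives with high probability rates of the same form
as in Corollary~\ref{rates}, up to logarithms and a term
$\max_i\|X_i\|_2^2/N$. So the contribution of the present paper is its proof
rather than the exponents.

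\subsection{The argument: Leaving one sample out}\label{argument}

Fix $\phi>0$, and write $u-A$ for $uI-A$. Following \cite{BSS,SV}, define the
\emph{soft edges} $\ell(A)<\lmin(A)$ and $u(A)>\lmax(A)$ of a symmetric matrix
$A$ by the equations
\[
\tr(A-\ell)^{-1}=\phi,\qquad\tr(u-A)^{-1}=\phi .
\]
Each has exactly one solution in the stated range: the first trace increases
from $0$ to $\infty$ on $(-\infty,\lmin(A))$, and the second decreases from
$\infty$ to $0$ on $(\lmax(A),\infty)$.

From now on $A=\sum_{i=1}^NX_iX_i^T$, $\ell=\ell(A)$ and $u=u(A)$. Taking the
trace in $(A-\ell)(A-\ell)^{-1}=I$ and in $(u-A)(u-A)^{-1}=I$, we find
\begin{equation}\label{identity}
\phi\,\ell=-n+\sum_{i=1}^NX_i^T(A-\ell)^{-1}X_i,\qquad
\phi\,u=n+\sum_{i=1}^NX_i^T(u-A)^{-1}X_i .
\end{equation}
Both resolvents have trace exactly $\phi$. If they were independent of $X_i$,
every summand would have mean $\phi$, and the soft edges would have means
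$N\mp n/\phi$. We measure the dependence by comparing $A$ with
$B=A-X_iX_i^T$.

The main work in \cite{SV} is to estimate $\ell(A)-\ell(B)$ and $u(A)-u(B)$ for
such a rank-one update, which takes ten lemmas. Thanks to \eqref{identity},
\emph{we only need to know that these differences are nonnegative}. The one
remaining danger is that $X_i$ creates an outlying eigenvalue and so makes its
own term in the second sum very large. A self-bounding inequality,
\eqref{self} below, takes care of this.

The ingredients have precedents. Expanding the trace of a resolvent and deleting
one sample is a classical way to derive the Marchenko--Pastur law, where it is
done at a fixed complex point \cite{SB}; here it is done at the random soft
edges. The approach was suggested by the interpretation of barriers as
regularized optimization \cite{ALO} and by stability arguments in learning
theory \cite{BE}. The dyadic union bound in Lemma~\ref{maximal} is a simpler
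relative of the one in \cite[Lemma~3.5]{SV}, and our passage from the edges to
the norm adapts \cite[Section~4]{SV}. No result from these papers is used.

\subsection{Organization of the paper}

Sections~\ref{lower} and~\ref{upper} estimate the two sums in \eqref{identity}.
Section~\ref{norm} combines the estimates to prove Theorem~\ref{general}, and
then deduces Theorem~\ref{main} and Corollary~\ref{rates} by choosing $\theta$.

\section{The lower edge}\label{lower}

As in \cite{SV}, only one-dimensional marginals matter on this side.

\begin{theorem}[Lower soft edge]\label{thmlower}
Let $X_1,\dots,X_N$ be independent isotropic random vectors in $\R^n$. Let
$\phi,\delta>0$ be such that
\begin{equation}\label{onedim}
\E g\bigl(\phi\langle X_i,v\rangle^2\bigr)\le\delta
\qquad\text{for all $i$ and all unit vectors $v$.}
\end{equation}
Then $\phi\,\E\ell\ge N\phi-(n+N\delta)$.
\end{theorem}

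\begin{proof}
Fix $i$, write $X=X_i$ and $A=B+XX^T$, and condition on the other samples, so
that $B$ and $\ell_0=\ell(B)$ are deterministic. By \eqref{identity} it is
enough to show that $\E X^T(A-\ell)^{-1}X\ge\phi-\delta$.

Since $A\succeq B$, we have $\ell_0<\lmin(A)$ and $\tr(A-\ell_0)^{-1}\le\phi$.
Hence $\ell\ge\ell_0$. With $q=X^T(B-\ell_0)^{-1}X$, the Sherman--Morrison
formula gives
\[
X^T(A-\ell)^{-1}X\ge X^T(A-\ell_0)^{-1}X=\frac q{1+q}=q-g(q).
\]
The matrix $(B-\ell_0)^{-1}$ is positive definite with trace $\phi$. So $q$ is a
fixed convex combination of the variables $\phi\langle X,\psi_j\rangle^2$, where
$(\psi_j)$ is an orthonormal eigenbasis of $B$. Therefore $\E q=\phi$ by
isotropy, and $\E g(q)\le\delta$ by \eqref{onedim} and the convexity of $g$.
\end{proof}

\section{The upper edge}\label{upper}

For the rest of the paper we put $L=6C$.

\begin{theorem}[Upper soft edge]\label{thmupper}
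Let $X_1,\dots,X_N$ be independent isotropic random vectors in $\R^n$ that
satisfy \eqref{SR}. Let $0<\phi\le1/(4L)$ and $\delta=\E g(2L\phi W)$. Then
$\phi\,\E u\le N\phi+(n+N\delta)$.
\end{theorem}

Assumption \eqref{SR} enters through the next lemma. One random variable $Z$
serves for all decreasing weights, so the weights are allowed to depend on $X$.

\begin{lemma}[Decreasing weights]\label{maximal}
Let $X$ be an isotropic random vector in $\R^n$ that satisfies \eqref{SR}. Fix
an orthonormal basis $(\psi_j)$ and put $\xi_j=\langle X,\psi_j\rangle^2$. There
is a random variable $Z\ge L$, stochastically dominated by $LW$, such that
\begin{equation}\label{weights}
\sum_{j=1}^nw_j\xi_j\le(Z-L)\,w_1+L\sum_{j=1}^nw_j
\qquad\text{for all }w_1\ge\dots\ge w_n\ge0 .
\end{equation}
\end{lemma}

We first show how the lemma gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thmupper}]
Again write $X=X_i$ and $A=B+XX^T$, and condition on the other samples. Put
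\[
R=(u-A)^{-1},\qquad G=(u-B)^{-1},\qquad y=X^TRX,
\]
where $u=u(A)$ still depends on $X$. By \eqref{identity} it is enough to show
that $\E y\le\phi+\delta$.

Since $0\prec G\preceq R$, we have $\tr G\le\phi$. Hence $u\ge u(B)$, and so
$G\preceq G_0:=(u(B)-B)^{-1}$. The matrix $G_0$ is deterministic and has trace
$\phi$. Next, $(u-B)RX=(u-A+XX^T)RX=(1+y)X$, that is,
\begin{equation}\label{SM}
RX=(1+y)\,GX .
\end{equation}
In particular $X^TGX=y/(1+y)=y-g(y)$, and therefore
\begin{equation}\label{compare}
y\le X^TG_0X+g(y).
\end{equation}

To control $g(y)$, a crude bound on $y$ will do. Let $(\psi_j)$ be an
orthonormal eigenbasis of $B$, with eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$, and take $\xi_j$ and $Z$ from
Lemma~\ref{maximal}. In this basis the matrix $(1+y)G$ is diagonal, and its
entries $h_j=(1+y)/(u-\lambda_j)$ are positive and nonincreasing, whatever the
value of $X$. From $\tr G\le\phi$, identity \eqref{SM} and
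$\|R\|\le\tr R=\phi$, we get
\[
\sum_jh_j\le(1+y)\phi,\qquad\sum_jh_j\xi_j=y,\qquad
\sum_jh_j^2\xi_j=\|RX\|_2^2\le\phi y .
\]
Every $h\ge0$ satisfies $h\le\min(h,\phi)+h^2/(4\phi)$, because
$(h-2\phi)^2\ge0$. Using this, and then \eqref{weights} with
$w_j=\min(h_j,\phi)$, we obtain
\begin{equation}\label{self}
y\le\sum_jw_j\xi_j+\frac1{4\phi}\sum_jh_j^2\xi_j
\le(Z-L)\phi+L(1+y)\phi+\frac y4\le\phi Z+\frac y2 ,
\end{equation}
where the last step uses $L\phi\le1/4$. Thus $y\le2\phi Z$. Now \eqref{compare},
isotropy and the monotonicity of $g$ give
\[
\E y\le\tr G_0+\E g(2\phi Z)\le\phi+\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{maximal}]
We begin by putting \eqref{SR} in a homogeneous form. The number
$s=C^{1/(1+\eta)}$ is at most $3C$. Indeed, if $s>C$, then
\[
1=\E\xi_1\le s+\int_s^\infty Ct^{-1-\eta}\,dt=s(1+1/\eta),
\]
so that $s/C=s^{-\eta}\le(1+1/\eta)^\eta<3$. As $3C=L/2$, it follows that for
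$t>0$,
\begin{equation}\label{homog}
\P\{\|PX\|_2^2>t\}\le\Bigl(\frac L{2t}\Bigr)^{1+\eta}
\qquad\text{whenever }\rank(P)\le2t/L .
\end{equation}

Let $S_0=0$ and $S_k=\xi_1+\dots+\xi_k$, and define
\[
Z=L+\max_{0\le k\le n}(S_k-Lk)\ \ge L .
\]
With $w_{n+1}=0$ we have $\sum_jw_j\xi_j=\sum_{k=1}^n(w_k-w_{k+1})S_k$.
Substituting $S_k\le Z-L+Lk$ gives \eqref{weights}.

It remains to show that $\P\{Z>t\}\le(L/t)^{1+\eta}$ for $t\ge L$. For
$m=0,1,2,\dots$ let $k_m=\min(n,\lfloor2^{m+1}t/L\rfloor)$. By \eqref{homog},
outside an event of probability at most
\[
\sum_{m\ge0}\Bigl(\frac L{2^{m+1}t}\Bigr)^{1+\eta}\le\Bigl(\frac Lt\Bigr)^{1+\eta},
\]
we have $S_{k_m}\le2^mt$ for all $m$. Suppose that these inequalities hold. Given
$1\le k\le n$, take the least $m\ge0$ with $k\le2^{m+1}t/L$, so that
$S_k\le S_{k_m}$. If $m=0$, then $S_k\le t$. If $m\ge1$, then
$S_k\le2^mt<Lk$ by the minimality of $m$. In both cases $L+S_k-Lk\le t$, and
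hence $Z\le t$.
\end{proof}

\section{The spectral norm}\label{norm}

The two edge estimates show that the spectrum of $A$ lies in an interval of
small expected length. A single diagonal entry of $A$ tells us where this
interval is.

\begin{proof}[Proof of Theorem~\ref{general}]
Put $\phi=\theta/(2L)\le1/(4L)$ and $\delta=\E g(\theta W)$. For a unit vector
$v$, Lemma~\ref{maximal} with $\psi_1=v$ and $w=(1,0,\dots,0)$ shows that
\begin{equation}\label{dominated}
\langle X_i,v\rangle^2\text{ is stochastically dominated by }LW .
\end{equation}
So \eqref{onedim} holds, and Theorems~\ref{thmlower} and~\ref{thmupper} give
$\phi\,\E(u-\ell)\le2(n+N\delta)$. The entry $A_{11}$ and all eigenvalues of $A$
lie in $[\ell,u]$, whence
\[
\|A-NI\|\le u-\ell+|A_{11}-N| .
\]
Write $\phi A_{11}=\sum_i\zeta_i$, where $\zeta_i=\phi\langle X_i,e_1\rangle^2$
has mean $\phi$, and split
\[
\zeta_i=\frac{\zeta_i}{1+\zeta_i}+g(\zeta_i).
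\]
The square of the first part is at most $g(\zeta_i)$, so its variance is at most
$\delta$. The second part is nonnegative and has mean at most $\delta$.
Centering both parts and using independence, we get
\[
\phi\,\E|A_{11}-N|\le\sqrt{N\delta}+2N\delta\le1+3N\delta .
\]
Altogether $\phi\,\E\|A-NI\|\le5(n+N\delta)$. Divide by
$N\phi=N\theta/(12C)$ to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa=1+2/\eta$ and $p=1+1/\kappa=(2+2\eta)/(2+\eta)$. Then
$1<p<\min(2,1+\eta)$ and $\E W^p=(1+\eta)/(1+\eta-p)=\kappa$, so that
$\E g(\theta W)\le\kappa\theta^{1+1/\kappa}$. Choose
\[
\theta=\Bigl(\frac\varepsilon{120C\kappa}\Bigr)^{\kappa}.
\]
Taking expectations in \eqref{dominated} gives $1\le L(1+1/\eta)\le6C\kappa$, so
$\theta\le1/20$. Theorem~\ref{general} now yields
\[
\E\|\Sigma_N-I\|\le\frac{60Cn}{\theta N}+60C\kappa\,\theta^{1/\kappa}
=\frac{60Cn}{\theta N}+\frac\varepsilon2 .
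\]
This is at most $\varepsilon$ as soon as
\[
N\ge\frac{120Cn}{\varepsilon\theta}
=\Bigl(\frac{120C}\varepsilon\Bigr)^{\kappa+1}\kappa^\kappa\,n
=C_0\,\varepsilon^{-2-2/\eta}\,n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rates}]
Since $g(t)\le\min(t,t^2)$,
\[
\E g(\theta W)\le(1+\eta)\Bigl(\theta^2\int_1^{1/\theta}t^{-\eta}\,dt
+\theta\int_{1/\theta}^\infty t^{-1-\eta}\,dt\Bigr).
\]
For $\theta\le1/2$, and up to a factor depending only on $\eta$, this is at most
$\theta^{1+\eta}$ if $\eta<1$, at most $\theta^2\log(1/\theta)$ if $\eta=1$, and
at most $\theta^2$ if $\eta>1$. Apply Theorem~\ref{general} with
$\theta=\rho^{1/(1+\eta)}$, $\theta=\sqrt{\rho/\log(1/\rho)}$ and
$\theta=\sqrt\rho$, respectively. In each case $\theta\le\sqrt\rho\le1/2$.
\end{proof}

\end{document}
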